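\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\BA}{\mathbf{A}}\newcommand{\BB}{\mathbf{B}}\newcommand{\BC}{\mathbf{C}}
\newcommand{\BE}{\mathbf{E}}\newcommand{\BG}{\mathbf{G}}\newcommand{\BH}{\mathbf{H}}
\newcommand{\BI}{\mathbf{I}}\newcommand{\BQ}{\mathbf{Q}}\newcommand{\BR}{\mathbf{R}}
\newcommand{\BS}{\mathbf{S}}\newcommand{\BV}{\mathbf{V}}\newcommand{\BW}{\mathbf{W}}
\newcommand{\BX}{\mathbf{X}}\newcommand{\BY}{\mathbf{Y}}\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\TR}{\widetilde{\mathbf{R}}}\newcommand{\HX}{\widehat{\mathbf{X}}}
\newcommand{\MI}{\mathcal{I}}\newcommand{\BO}{\mathcal{O}}\newcommand{\OL}{\mathcal{O}_{*}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\gE}{\gamma_{\mathrm E}}\newcommand{\eps}{\varepsilon}
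\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\cum}{cum}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp Asymptotics of the Mutual Information Density and the Optimal Code Size over Rayleigh-Product MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Song proved a central limit theorem (CLT) for the mutual information density (MID) of quasi-static Rayleigh-product channels whose dimensions are proportional to the blocklength $n$. Their error term is $\BO(n^{-1/4})$, and the resulting bounds on the packet error probability do not meet. In this paper, we first replace the CLT by an Edgeworth expansion whose error is $\BO(n^{-1})$ uniformly over all equal-energy inputs. It shows that the worst-case error of the CLT is $cn^{-1/2}+\BO(n^{-1})$, with an explicit $c$. We then determine the logarithm of the optimal code size in closed form up to $o(1)$, for every error probability in $(0,1)$, every signal-to-noise ratio and all dimension ratios. The constant term includes a gain obtained by shaping the singular values of the codewords.
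\end{abstract}

\section{Introduction}
Short packets sent over a large multiple-input multiple-output (MIMO) link are exposed to fluctuations of both the fading and the noise. Finite blocklength (FBL) analysis measures their effect through the largest size $G^*(\eps)$ of a code with error probability at most $\eps$. For the additive white Gaussian noise (AWGN) channel with capacity $C$ and dispersion $V$, it is known that~\cite{hayashi,ppv,tt}
\begin{equation}
\log G^*(\eps)=nC+\sqrt{nV}\,\Phi^{-1}(\eps)+\tfrac12\log n+\BO(1).
\end{equation}
Bounds on the constant term for memoryless channels are given in~\cite{moulin,yke,narrow}. Euler's constant appears as a gap between random coding and cone packing in~\cite{zlatanov,narrow}. We study a quasi-static channel whose dimensions grow with $n$, for which random matrix theory (RMT) takes the place of the theory of independent sums.

\subsection{RMT Results for the Mutual Information}
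Hachem \textit{et al.}~\cite{hachem} used Gaussian integration by parts to obtain the mean and a CLT for the mutual information (MI) of correlated Rayleigh channels. Higher cumulants for the Rayleigh channel were studied in~\cite{chen}. For the product of two Rayleigh matrices, which models a limited number of scatterers, Zhang and Song~\cite{zsmi} approximated the mean and variance of the MI with an error inversely proportional to the dimension.

\subsection{RMT Results for the MID}
Hoydis, Couillet and Piantanida~\cite{hcp} proved a CLT for the MID of the Rayleigh channel. Zhang and Song~\cite{zs} treated the Rayleigh-product channel and added the error estimate $\BO(n^{-1/4})$, improved to $\BO(n^{-1/2})$ for two particular input ensembles. The Jacobi channel was considered in~\cite{jacobi}. For a second-order rate $r\le0$, the bounds of~\cite{hcp,zs} place the limiting optimal error probability between $\Phi(r/\sqrt{V_-})$ and $\Phi(r/\sqrt{V_+})$, where $V_-<V_+$. For $r>0$ the lower bound is $1/2$. These bounds leave a gap of order at least $n$ in $\log G^*(\eps)$ when $\eps\ne1/2$.

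\subsection{Challenges}
The law of the MID depends on the singular values of the codeword, and the energy constraint allows all the energy to lie in one direction. Moreover, the MID fluctuates on the scale $n$. To find $\log G^*$ up to $o(1)$, we need probabilities to accuracy $o(n^{-1})$, and must optimize over the singular values at that accuracy. Finally, one extra channel use carries order $n$ nats. The maximal energy constraint therefore cannot be reduced to the equal energy constraint by appending a symbol.

\subsection{Contributions}
\begin{itemize}
\item[(i)] We prove an Edgeworth expansion of the MID with error $\BO(n^{-1})$ for every equal-energy input (Theorem~\ref{th:edge}). It gives the optimal worst-case rate and its constant in \cite[Theorem 2]{zs}.
\item[(ii)] We determine $\log G^*(\eps)$ under the maximal energy constraint, including the logarithmic and constant terms (Theorem~\ref{th:code}). This replaces the two bounds of \cite[Theorem 3]{zs} by one expression for the optimal error probability, accurate to $o(n^{-1})$.
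\end{itemize}

Our normal approximation iterates the Gaussian covariance identity, following Chatterjee~\cite{chatterjee} and Nourdin and Peccati~\cite{np}. A similar split between the rates $n^{-1/2}$ and $n^{-1}$ was found for Wigner matrices by Bao and He~\cite{baohe}. The coding bounds start from the random coding and meta-converse methods of~\cite{ppv}. To sharpen the converse we use a one-sided form of \v Sid\'ak's inequality, for which we include a short proof. It belongs to the family of centered correlation inequalities~\cite{sw,nt}, and centering half-spaces by an exponential tilt is also used by Mulgund~\cite{mulgund}. Hoehner and Kur~\cite{hk} applied \v Sid\'ak's inequality to compare antipodal coverings with random ones.

\textit{Paper Organization:} Section~\ref{sec:model} defines the model. Sections~\ref{sec:mid} and~\ref{sec:code} state the results on the MID and on coding, and Section~\ref{sec:con} lists remaining questions. The proofs are in the appendices.

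\textit{Notations:} The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The standard normal distribution function and density are $\Phi$ and $\phi$. We write $\cum_3$ for the third cumulant, $\gE$ for Euler's constant, and $\jmath=\sqrt{-1}$. A standard Gaussian matrix has independent $\mathcal{CN}(0,1)$ entries. The letters $c,C$ denote positive constants that do not depend on the dimensions. Logarithms are natural.

\section{System Model and MID}\label{sec:model}
There are $M$ transmit antennas, $L$ scatterers and $N$ receive antennas. After division by the noise amplitude $\sigma$, the output for an input $\BX\in\mathbb C^{M\times n}$ is
\begin{equation}
\BR=\BH\BX+\BW,\qquad \BH=\sigma^{-1}\BZ\BY .
\end{equation}
Here $\sqrt L\,\BZ\in\mathbb C^{N\times L}$, $\sqrt M\,\BY\in\mathbb C^{L\times M}$ and $\BW\in\mathbb C^{N\times n}$ are independent standard Gaussian matrices. Only the receiver knows $\BH$. The maximal and equal energy constraints are
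\[
\cS=\{\BX:\|\BX\|_F^2\le Mn\},\qquad \cS_==\{\BX:\|\BX\|_F^2=Mn\}.
\]
We write $\Prob_{\BX}$ for the law with a fixed input, and $\Prob_g$ for the law with a standard Gaussian input. Put
\begin{gather*}
\BQ=(\BI+\BH\BH^H)^{-1},\qquad \BB=\BH^H\BQ\BH,\qquad \MI=\log\det(\BI+\BH\BH^H),\\
\TR=\BQ^{1/2}\BR,\qquad \BS=\BX\BX^H/n,\qquad \BA=\BI-\BS .
\end{gather*}
Then $0\preceq\BB\prec\BI$. Under $\Prob_g$, the matrix $\TR$ is standard Gaussian and independent of $(\BZ,\BY)$. The MID is the log-likelihood ratio of the output laws under $\Prob_{\BX}$ and $\Prob_g$:
\begin{equation}\label{eq:mid}
\imath=\imath(\BX;\BH,\BR)=n\MI+\|\TR\|_F^2-\|\BR-\BH\BX\|_F^2 .
\end{equation}
In the notation of~\cite{zs}, $\imath=MnI^{(n)}_{N,L,M}$.

\textbf{Assumption A.} The noise power $\sigma^2$ and the ratios $\eta=N/M$, $\rho=n/M$, $\kappa=M/L$ are fixed and positive, and $M\to\infty$.

\section{MID Characterization}\label{sec:mid}
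\subsection{Preliminary Results}
Let $m$ be the unique root in $(0,\min\{1,\eta,1/\kappa\})$ of
\begin{equation}\label{eq:m}
\sigma^2m=(1-m)(\eta-m)(1-\kappa m),
\end{equation}
and define
\begin{align*}
\overline C&=-\log(1-m)-\eta\log(1-m/\eta)-\kappa^{-1}\log(1-\kappa m)-2m,\\
\Xi&=1-m^2(1+\kappa+\kappa\eta-2\kappa m)/\eta\ \in(0,1).
\end{align*}
The variables of~\cite{zs,zsmi} are $\omega=m/(1-m)$, $\overline\omega=1-m$ and $\delta=\kappa(\eta-m)/\sigma^2$. In terms of $m$, the results we need from those papers read as follows.

\begin{theorem}[{\cite[Theorems 1, 2, Proposition 1]{zsmi}, \cite[Lemma 3]{zs}}]\label{th:known}
Under Assumption A,
\[
\E\MI=M\overline C+\BO(M^{-1}),\qquad \Var\MI=-\log\Xi+\BO(M^{-1}),\qquad M^{-1}\E\Tr\BB=m+\BO(M^{-2}).
\]
The last estimate is locally uniform in $\sigma^2>0$.
\end{theorem}

Put $p_0=1+\eta^{-1}+\kappa$ and, for $j=1,2,3$,
\[
p_j=m^{-j}-(m-1)^{-j}-(m-\eta)^{-j}-(m-\kappa^{-1})^{-j}.
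\]
With $\partial=\partial/\partial\log\sigma^2$, we have $\partial m=-1/p_1$, $\partial\MI=-\Tr\BB$ and $\partial\Tr\BB^j=j\Tr(\BB^{j+1}-\BB^j)$. Thus every derivative of $M^{-1}\E\Tr\BB-m$ is locally bounded, uniformly in $M$. Interpolating between this function and its fourth derivative shows that its first two derivatives are $\BO(M^{-1})$. Hence
\begin{equation}\label{eq:mj}
\frac{\E\Tr\BB^j}{M}=m_j+\BO(M^{-1}),\qquad m_2=m-\frac1{p_1},\qquad m_3=m-\frac3{2p_1}+\frac{p_2}{2p_1^3}.
\end{equation}
The corresponding central moments are
\[
k_2=m_2-m^2=\frac{m^2(1-m)^2(1+\kappa\eta-2\kappa m)}{\eta\Xi}>0,\qquad k_3=m_3-3mm_2+2m^3 .
\]
With $V_0=-\rho\log\Xi$, the variances $V_-$, $V_+$ and $V_n$ of~\cite{zs} become
\begin{equation}
V_-=V_0+2m-m_2,\qquad V_+=V_0+2m-m^2,\qquad V(\BX)=V_-+\rho k_2\frac{\Tr\BA^2}{M}.
\end{equation}

\subsection{Edgeworth Expansion for the MID}
For $\BX\in\cS_=$, let
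\[
F_{\BX}(x)=\Prob_{\BX}\Bigl(\frac{\imath-Mn\overline C}{\sqrt{MnV(\BX)}}\le x\Bigr),\qquad
\chi(\BX)=-\frac{2\rho^{3/2}k_3\Tr\BA^3}{M^2V(\BX)^{3/2}} .
\]

\begin{theorem}[Edgeworth expansion and optimal rate]\label{th:edge}
Under Assumption A,
\begin{equation}\label{eq:edge}
\sup_{\BX\in\cS_=}\ \sup_{x\in\mathbb R}\Bigl|F_{\BX}(x)-\Phi(x)-\frac{\chi(\BX)}6(1-x^2)\phi(x)\Bigr|=\BO(n^{-1}).
\end{equation}
Consequently, $\sup_x|F_{\BX}(x)-\Phi(x)|\le C(1+\|\BA\|)/n$ for every $\BX\in\cS_=$, and
\begin{equation}\label{eq:worst}
\sup_{\BX\in\cS_=}\ \sup_{x\in\mathbb R}|F_{\BX}(x)-\Phi(x)|=\frac{|k_3|}{3k_2^{3/2}\sqrt{2\pi M}}+\BO(n^{-1}).
\end{equation}
Inputs of rank one attain \eqref{eq:worst}.
\end{theorem}
\begin{proof}See Appendix~\ref{app:edge}.\end{proof}

\begin{remark}[Sharpness]
The number $k_3$ is a rational function of $m$, and $k_3\sim(\eta^{-2}+3\kappa/\eta+\kappa^2)m^3$ as $m\to0$. Since $m$ is strictly monotone in $\sigma^2$, the uniform rate is exactly $n^{-1/2}$ for all but finitely many noise powers. At any exceptional noise power it is $\BO(n^{-1})$.
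\end{remark}

For the coding theorem we need one more term in the cumulants of the MI.

\begin{proposition}[Corrections to the MI]\label{pr:mi}
Under Assumption A,
\[
\E\MI=M\overline C+\frac{c_1+o(1)}M,\qquad \Var\MI=-\log\Xi+o(M^{-1}),\qquad \cum_3\MI=\frac{c_3+o(1)}M,
\]
where
\[
c_1=\frac{p_1}{24}-\frac{p_0}{12}-\frac{p_3}{12p_1^2}+\frac{p_2^2}{24p_1^3},\qquad
c_3=p_0-\frac3m+\frac6{m^2p_1}-\frac{3p_2}{mp_1^2}-\frac{p_3}{p_1^2}+\frac{p_2^2}{p_1^3}.
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:mi}.\end{proof}

\section{Optimal Code Size and Average Error Probability}\label{sec:code}
\subsection{Performance Metrics}
A code of size $G$ consists of codewords $\BX_1,\dots,\BX_G\in\cS$ and a decoder that observes $(\BH,\BR)$. Its error probability $\mathrm P_{\mathrm e}$ is averaged over a uniform message, the channel and the noise. Let $G^*(\eps)$ be the largest size of a code with $\mathrm P_{\mathrm e}\le\eps$. For a second-order rate $r$, let $\mathrm P_{\mathrm e}^*(r)$ be the infimum of $\mathrm P_{\mathrm e}$ over codes with $\log G\ge Mn\overline C+r\sqrt{Mn}$.

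\subsection{FBL Analysis}
Define $U=2m-m^2-m_2>0$ and
\begin{gather*}
\Upsilon=\rho^2c_3+\frac{6\rho m(1-m)(1+\kappa+\kappa\eta-3\kappa m)}{\eta\Xi p_1}+4m^3-6m^2,\\
\alpha_0=\rho c_1+\frac{1+m_2}2+\frac12\log(2\pi U)-\gE,\qquad
\alpha_1=\frac{\Upsilon+3-3(1+m_2)(1-m)^2}{6V_+},\qquad
\alpha_2=\frac{\rho k_2^2}{4m_2^2V_+}.
\end{gather*}
Set $\alpha(z)=\alpha_0+\alpha_1(z^2-1)+\alpha_2z^2$.

\begin{theorem}[Optimal code size]\label{th:code}
Under Assumption A, with $z=\Phi^{-1}(\eps)$,
\begin{equation}\label{eq:code}
\log G^*(\eps)=Mn\overline C+z\sqrt{MnV_+}+\tfrac12\log(Mn)+\alpha(z)+o(1),
\end{equation}
uniformly for $\eps$ in compact subsets of $(0,1)$. Consequently, for every real $r$, with $z=r/\sqrt{V_+}$,
\begin{equation}\label{eq:pe}
\mathrm P_{\mathrm e}^*(r)=\Phi(z)-\frac{\phi(z)}{\sqrt{MnV_+}}\Bigl(\tfrac12\log(Mn)+\alpha(z)\Bigr)+o(n^{-1}).
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:code}.\end{proof}

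\begin{remark}[Shaping gain]
The term $\alpha_2z^2$ is achieved by reweighting the uniform law on $\cS_=$ so that $\Tr\BA^2$ moves by a bounded amount. For $\eps<1/2$, this favors codewords whose singular values are slightly more even. With the uniform law, our achievability bound is smaller by exactly $\alpha_2z^2$. The converse shows that no other choice of singular values gains more. In particular, the dispersion $V_-$ is not attainable.
\end{remark}

\begin{remark}[Comparison with the AWGN channel]
Formally put $m=P/(1+P)$ and $m_2=m^2$, and delete the terms containing $\rho$. Then $\alpha_2=0$ and $\alpha_1=(6+6P+4P^2+P^3)/(6(1+P)^2(2+P))$. This is the skewness coefficient of the AWGN channel with signal-to-noise ratio $P$ in~\cite{yke}.
\end{remark}

\section{Conclusion and Future Works}\label{sec:con}
We have found the optimal uniform rate in the CLT for the MID of Rayleigh-product channels, and the optimal code size up to a factor $1+o(1)$. Both proofs use the Gaussianity and unitary invariance of the channel. They do not cover correlated or non-Gaussian fading, or error probabilities that tend to zero with $n$.

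\appendices
\section{Mathematical Tools and Useful Results}
\subsection{Normal Approximation}
We consider smooth functions $F$ of a real standard Gaussian vector, with derivatives of polynomial growth. The derivative $D^kF$ is measured by its norm as a $k$-linear form. We write $F=\OL(b)$ if $(\E|F|^p)^{1/p}\le C_pb$ for every $p\ge1$. By Markov's inequality, $\Prob(|F|>bM^{c})=\BO(M^{-k})$ then holds for all $c,k>0$.

The Maurey--Pisier inequality~\cite{pisier} gives
\begin{equation}\label{eq:poin}
DF=\OL(b)\ \Longrightarrow\ F-\E F=\OL(b),\qquad\qquad \E e^{F-\E F}\le\E e^{\pi^2|DF|^2/8}.
\end{equation}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup. The covariance identity~\cite{np} is
\begin{equation}\label{eq:cov}
\Cov(F,J)=\E\langle v_F,\nabla J\rangle,\qquad v_F=\int_0^\infty e^{-t}P_t\nabla F\,dt .
\end{equation}
By Mehler's formula, the $L^p$ norm of $D^kv_F$ is at most that of $D^{k+1}F$.

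Call $J$ \emph{tame} if $D^kJ=\OL(1)$ for all $k\ge0$. For $\delta\in\{M^{-1},M^{-1/2}\}$ put $\delta'=\delta M^{-1/2}$, so that $\delta^2\le\delta'$. Call a real $F$ \emph{$\delta$-regular} if
\[
DF=\OL(1),\qquad D^2F=\OL(\delta),\qquad D^kF=\OL(\delta')\quad(k\ge3).
\]
\emph{Regular} means $M^{-1}$-regular.

A \emph{word} is a product of boundedly many matrices of dimensions $\BO(M)$. Each factor is $\BQ$, a deterministic matrix of bounded norm, or $n^{-1/2}$ times a standard Gaussian matrix or its adjoint. All factors have spectral norm $\OL(1)$. Since $D\BQ=-\BQ D(\BH\BH^H)\BQ$, a $k$th derivative of a word in unit directions is a bounded sum of such products, each with $k$ additional factors of Frobenius norm $\BO(M^{-1/2})$. For a word $\BV$ and any deterministic $\BC$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:word}
D^k\Tr(\BV\BC)=\OL(M^{-k/2}\|\BC\|_F)\quad(k\ge1),\qquad D^k\Tr\BV=\OL(M^{-k/2})\quad(k\ge2).
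\end{equation}
These bounds hold pointwise, up to a polynomial in the norms of the factors. Thus traces of words are regular. So is $M^{-1}$ times a product of two such traces, and so is $\MI$, because $D\MI=\Tr(\BQ D(\BH\BH^H))$.

\begin{lemma}\label{le:gauss}
\begin{itemize}
\item[(a)] If $F$ is $\delta$-regular with mean $0$ and variance $1$, then $\E F^3=\BO(\delta)$ and
\[
\sup_x\Bigl|\Prob(F\le x)-\Phi(x)-\tfrac16\E F^3\,(1-x^2)\phi(x)\Bigr|=\BO(\delta').
\]
\item[(b)] A vector of finitely many regular functions whose mean and covariance converge is asymptotically Gaussian, with convergence of all moments.
\item[(c)] The conditional covariance of two regular functions, given some of the Gaussian coordinates, differs from its mean by $\OL(M^{-1})$.
\item[(d)] Let $F$ be regular with mean $0$ and variance $1$, let $J$ be tame, and suppose that $(F,J)\to(F_\infty,J_\infty)$ in law. Let $\xi$ be an independent variable with a fixed law of finite variance. If $s\asymp M$ and $x\to z$, then
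\[
\Prob\Bigl(F\le x+\frac{J+\xi}s\Bigr)=\Prob(F\le x)+\frac{\phi(z)}s\bigl(\E[J_\infty|F_\infty=z]+\E\xi+o(1)\bigr),
\]
where the conditional expectation is taken in its continuous version.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $\Gamma=\langle v_F,\nabla F\rangle$ and $\Gamma_2=\langle v_\Gamma,\nabla F\rangle$. The product rule gives
\[
D\Gamma=\OL(\delta),\quad D^k\Gamma=\OL(\delta')\ (k\ge2),\qquad \Gamma_2=\OL(\delta),\quad D^k\Gamma_2=\OL(\delta')\ (k\ge1).
\]
By \eqref{eq:cov}, $\E\Gamma=1$ and $\E\Gamma_2=\E[F\Gamma]=\E F^3/2$. By \eqref{eq:poin}, $\Gamma=1+\OL(\delta)$ and $(\Gamma_2-\E\Gamma_2)/\delta'$ is tame.

We claim that for every tame $J$ and every $k$,
\begin{equation}\label{eq:decay}
|\E[Je^{\jmath uF}]|\le C_k\bigl((1+|u|)^{-k}+M^{-k}\bigr).
\end{equation}
Take a smooth compactly supported $\psi$ with $\psi(x)=1/x$ on $[1/2,2]$, and put $J_1=J\psi(\Gamma)$. Then $\E|J-J_1\Gamma|=\BO(M^{-k})$. Applying \eqref{eq:cov} to $F$ and $J_1e^{\jmath uF}$ gives
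\[
\jmath u\,\E[J_1\Gamma e^{\jmath uF}]=\E\bigl[(FJ_1-\langle v_F,\nabla J_1\rangle)e^{\jmath uF}\bigr].
\]
The new weight is tame, so $k$ iterations prove \eqref{eq:decay}.

For $\varphi(u)=\E e^{\jmath uF}$, two applications of \eqref{eq:cov} give
\begin{equation}\label{eq:ode}
\varphi'(u)=-u\varphi(u)-\jmath u^2\E[\Gamma_2e^{\jmath uF}]
=-\bigl(u+\tfrac{\jmath}2u^2\E F^3\bigr)\varphi(u)+\BO\bigl(\delta'(1+|u|)^{-4}\bigr)
\end{equation}
for $|u|\le M^2$, where the error bound follows from \eqref{eq:decay}. Solving this equation and using $\delta^2\le\delta'$, we obtain
\[
\varphi(u)=e^{-u^2/2}\bigl(1-\tfrac{\jmath}6u^3\E F^3\bigr)+\BO\bigl(\delta'|u|(1+|u|)^{-4}\bigr).
\]
Esseen's smoothing inequality \cite[Section XVI.3]{feller} with cutoff $M^2$ proves (a).

(b) Apply (a) to each linear combination with positive limiting variance. The other combinations converge to constants. All moments are bounded by \eqref{eq:poin}.

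(c) Apply \eqref{eq:cov} in the remaining coordinates only. The inner product appearing there has full gradient $\OL(M^{-1})$. Now use \eqref{eq:poin} and the conditional Jensen inequality.

(d) Let $F_t=F-tJ/s$ for $0\le t\le1$. Since $\langle v_F,\nabla F_t\rangle=1+\OL(M^{-1})$, the proof of \eqref{eq:decay} applies with $F_t$ in the exponent. Let $g$ be an independent standard normal variable. By Fourier inversion,
\[
s\frac{d}{dt}\Prob(F_t+M^{-2}g\le x)=\frac1{2\pi}\int e^{-\jmath ux-u^2/(2M^4)}\,\E[Je^{\jmath uF_t}]\,du .
\]
By \eqref{eq:decay} and dominated convergence, the right side converges, uniformly in $x$ and $t$, to
\[
\frac1{2\pi}\int e^{-\jmath ux}\E[J_\infty e^{\jmath uF_\infty}]\,du=\phi(x)\E[J_\infty|F_\infty=x].
\]
This function is bounded and uniformly continuous. Integrate over $t$. Outside an exponentially unlikely event, removing $M^{-2}g$ moves $x$ by at most $M^{-3/2}$, which costs $o(M^{-1})$ by (a). Finally, replace $x$ by $x+\xi/s$, average over $\xi$, and use (a) again.
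\end{proof}

\subsection{Maxima of Gaussian Likelihoods}
\begin{lemma}\label{le:sidak}
Let $g$ be a real standard Gaussian vector, $u_1,\dots,u_G$ unit vectors, and $x_1,\dots,x_G>0$. Let $r_j$ solve $r_j+\phi(r_j)/\Phi(r_j)=x_j$. Then
$\Prob(\langle g,u_j\rangle\le x_j\text{ for all }j)\ge\prod_j\Phi(r_j)$.
\end{lemma}
\begin{proof}
Let $\mathcal K_j$ be the intersection of the first $j$ half-spaces, and let $J_j=\min_a\E[e^{\langle a,g\rangle}1_{\mathcal K_j}]$. The minimum is attained because $0$ is interior to $\mathcal K_j$. We have $J_0=1$ and $\Prob(\mathcal K_G)\ge J_G$, so it suffices to show $J_j\ge J_{j-1}\Phi(r_j)$.

Let $a$ attain $J_j$. Weight the law of $g$ by $e^{\langle a,g\rangle}1_{\mathcal K_{j-1}}/J_j$, and let $\nu$ be its image under $\langle\cdot,u_j\rangle$. The total mass of $\nu$ is at least $J_{j-1}/J_j$. Its restriction to $(-\infty,x_j]$ has mass $1$ and, by optimality of $a$, mean $0$. The measure $\nu_0(dx)=\phi(x-x_j+r_j)\,dx/\Phi(r_j)$ has the same two properties. By Pr\'ekopa's theorem on marginals of log-concave functions, $f=d\nu/d\nu_0$ is log-concave.

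Suppose that $f>1$ somewhere to the right of $x_j$. As $\{f>1\}$ is an interval, $f-1$ changes sign at most once on $(-\infty,x_j]$. There it is $\nu_0$-orthogonal to all affine functions, so it vanishes almost everywhere. A log-concave function equal to $1$ on an interval is at most $1$ everywhere, a contradiction. Hence the mass of $\nu$ is at most that of $\nu_0$, which is $1/\Phi(r_j)$.
\end{proof}

Let $\xi_1,\xi_2$ be independent, with $\Prob(\xi_1\le x)=\exp(-e^{-x})$ and $\xi_2$ exponential with mean $1$. Then $\E\xi_1=\gE$. Put $h(x)=\Prob(\xi_1+\xi_2\le x)$.

\begin{lemma}\label{le:max}
Let $L_1,\dots,L_G$ be jointly Gaussian, with standard deviations $\varsigma_j$. There is an absolute $c>0$ such that, for every real $\theta$ and every $d$ above an absolute constant,
\[
\E\max_je^{L_j}\le(1+e^{-cd^2})e^\theta+\sum_j\E\Bigl[e^{L_j}\bigl(h(L_j-\theta)+1\{\varsigma_j<d\}+e^{-cd^2}\bigr)\Bigr].
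\]
\end{lemma}
\begin{proof}
We may take $\theta=0$. Call $j$ light if $\varsigma_j\ge d$ and $\E L_j\le-\varsigma_j^2/2$. For any other $j$, the $j$th summand is at least $\E e^{L_j}$. This is clear if $\varsigma_j<d$. Otherwise, under the law weighted by $e^{L_j}$, the variable $L_j$ has mean above $\varsigma_j^2/2$ and variance $\varsigma_j^2$. It then exceeds $d^2/4$ with probability at least $1-e^{-d^2/32}$, and $1-h$ decays exponentially. We may thus assume that all $j$ are light.

For $x\ge-d^2/4$, the numbers $x_j=(x-\E L_j)/\varsigma_j$ are at least $d/4$. In Lemma~\ref{le:sidak} we then have $0<x_j-r_j\le e^{-cx_j^2}$, and hence $-\log\Phi(r_j)\le(1+e^{-cd^2})(1-\Phi(x_j))$. Put $\Lambda=(1+e^{-cd^2})\sum_j\Prob(L_j>x)$. By that lemma and the tangent bound at $v=e^{-x}$,
\[
\Prob(\max_jL_j>x)\le1-e^{-\Lambda}\le1-(1+v)e^{-v}+\Lambda e^{-v}.
\]
Multiply by $e^x$ and integrate, using
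\[
\int_0^\infty\frac{1-(1+v)e^{-v}}{v^2}\,dv=1,\qquad \int_{-\infty}^{l}e^x\exp(-e^{-x})\,dx=e^lh(l).
\]
The range $x<-d^2/4$ contributes at most $e^{-d^2/4}$.
\end{proof}

\section{Proof of Theorem~\ref{th:edge}}\label{app:edge}
Under $\Prob_{\BX}$, equation \eqref{eq:mid} reads
\begin{equation}\label{eq:dec}
\imath=n\MI-n\Tr(\BB\BA)+\bigl[2\operatorname{Re}\Tr(\BW^H\BQ\BH\BX)-\Tr(\BW^H(\BI-\BQ)\BW)+n\Tr\BB\bigr].
\end{equation}
For $w\sim\mathcal{CN}(0,1)$, the first three cumulants of $2\operatorname{Re}(\bar wx)-b(|w|^2-1)$ are $0$, $b^2+2|x|^2$ and $-2b^3-6b|x|^2$. Given $\BH$, the bracket is therefore centered, with second and third cumulants
\[
n\Tr\BB^2+2n\Tr((\BB-\BB^2)\BS),\qquad -2n\Tr\BB^3-6n\Tr((\BB^2-\BB^3)\BS).
\]
Let $\BA_0,\BB_0$ be the traceless parts of $\BA,\BB$. The law of $\BB$ is unitarily invariant. Given its spectrum, the Weingarten formula~\cite{cs} shows that the first three moments of $\Tr(\BB_0\BA_0)$ are
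\[
0,\qquad \frac{\Tr\BB_0^2\Tr\BA_0^2}{M^2-1},\qquad \frac{2M\Tr\BB_0^3\Tr\BA_0^3}{(M^2-1)(M^2-4)} .
\]
Put $a=Mn-\|\BX\|_F^2=n\Tr\BA$ and $b=n\Tr\BA_0^2/(M^2-1)$. For every input,
\begin{align}
\E_{\BX}\imath&=n\E\MI-aM^{-1}\E\Tr\BB,\label{eq:mean}\\
\Var_{\BX}\imath&=n^2\Var\Bigl(\MI-\frac{a\Tr\BB}{Mn}\Bigr)+nb\,\E\Tr\BB_0^2+n\E\Tr\BB^2+2\Bigl(n-\frac aM\Bigr)\E\Tr(\BB-\BB^2).\label{eq:var}
\end{align}
If $a=0$, the law of total cumulance and the polarized second moment formula give
\begin{align}
\cum_3\imath={}&n^3\cum_3\MI-\frac{2Mn^3\,\E\Tr\BB_0^3\,\Tr\BA^3}{(M^2-1)(M^2-4)}+3n^2\Cov\bigl(\MI,\,b\Tr\BB_0^2+\Tr(2\BB-\BB^2)\bigr)\nonumber\\
&+6nb\,\E\Tr(\BB_0(\BB-\BB^2))+n\E\Tr(4\BB^3-6\BB^2).\label{eq:cum}
\end{align}

Let $\BX\in\cS_=$ and $V=V(\BX)$. Then $b=\BO(V)$ and $\|\BA\|_F=\BO(\sqrt{MV})$. Regular functions have bounded variance, and $\cum_3\MI=\BO(M^{-1})$ by Lemma~\ref{le:gauss}(a). So all terms of \eqref{eq:cum} but the second are $\BO(n^2V)$. With Theorem~\ref{th:known} and \eqref{eq:mj}, we obtain
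\[
\E_{\BX}\imath=Mn\overline C+\BO(1),\qquad \frac{\Var_{\BX}\imath}{MnV}=1+\BO(M^{-1}),\qquad \frac{\cum_3\imath}{(MnV)^{3/2}}=\chi(\BX)+\BO(M^{-1}).
\]
Apply \eqref{eq:word} to \eqref{eq:dec} with $\BC=\BA$ and $\BC=\BX/\sqrt n$. It shows that $\imath/\sqrt{MnV}$ is $M^{-1/2}$-regular, uniformly in $\BX$. Lemma~\ref{le:gauss}(a) now gives \eqref{eq:edge}.

It follows that $\sup_x|F_{\BX}(x)-\Phi(x)|=|\chi(\BX)|/(6\sqrt{2\pi})+\BO(n^{-1})$. The inequality $|\Tr\BA^3|\le\|\BA\|\Tr\BA^2$ gives $|\chi|\le C\|\BA\|/n$. The inequalities $|\Tr\BA^3|\le(\Tr\BA^2)^{3/2}$ and $V\ge\rho k_2\Tr\BA^2/M$ give $|\chi|\le2|k_3|k_2^{-3/2}M^{-1/2}$. For an input of rank one, $\Tr\BA^2=M(M-1)$ and $\Tr\BA^3=-M(M-1)(M-2)$. The last bound is then attained up to a factor $1+\BO(M^{-1})$, which proves \eqref{eq:worst}.\hfill$\square$

\section{Proof of Proposition~\ref{pr:mi}}\label{app:mi}
We expand $\log\E e^{k\MI}$ in two ways, for $k=1,2,3$.

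First, $|D\MI|\le C(\|\BZ\|+\|\BY\|)$ because $\|\BQ\BH\|\le1$. By \eqref{eq:poin}, each fixed exponential moment of $F=\MI-\E\MI$ is bounded for large $M$. The identity behind \eqref{eq:ode}, applied to $\psi(u)=\E e^{uF}\ge1$, gives
$\psi'=(u\Var\MI+\frac12u^2\cum_3\MI)\psi+\BO(M^{-3/2})$ on $[0,3]$. Thus
\begin{equation}\label{eq:mgf}
\log\E e^{k\MI}=k\E\MI+\frac{k^2}2\Var\MI+\frac{k^3}6\cum_3\MI+\BO(M^{-3/2}).
\end{equation}

Second, let $s_\lambda$ be the Schur polynomial, $h_\lambda$ the product of the hook lengths, and $[d]_\lambda=\prod_{(i,j)\in\lambda}(d+j-i)$. For a standard Gaussian $\BG$ with $d$ rows, we have~\cite{mac,hss}
\[
\det(\BI+\BC)^k=\sum_\lambda s_\lambda(\BI_k)s_{\lambda'}(\BC),\qquad
\E s_\lambda(\BG\BC\BG^H)=[d]_\lambda s_\lambda(\BC),\qquad s_\lambda(\BI_d)=\frac{[d]_\lambda}{h_\lambda}.
\]
With $x=(\sigma^2ML)^{-1}$, these give $\E e^{k\MI}=\sum_\lambda x^{|\lambda|}[k]_\lambda[M]_{\lambda'}[N]_{\lambda'}[L]_{\lambda'}/h_\lambda^2$. In the variables $l_i=\lambda_i+k-i$, this is
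\begin{gather*}
\E e^{k\MI}=\frac{x^{-k(k-1)/2}}{k!}\prod_{i=0}^{k-1}\frac{(M+i)!(N+i)!(L+i)!}{i!}\sum_{l_1,\dots,l_k}\prod_{i<j}(l_i-l_j)^2\prod_iw(l_i),\\
w(l)=\frac{x^l}{l!\,(M+k-1-l)!\,(N+k-1-l)!\,(L+k-1-l)!}.
\end{gather*}
Let $\mathcal L$ denote any linear combination of $M\log M$, $M$, $\log M$ and $1$ with coefficients independent of $M$ and $l$. We use Stirling's formula in the form
\[
\log\Gamma(u+j+\tfrac12)=(u+j)\log u-u+\tfrac12\log2\pi+\bigl(\tfrac{j^2}2-\tfrac1{24}\bigr)u^{-1}+\BO(u^{-2}).
\]
The logarithm of the prefactor is $\mathcal L+(k^3/6-k/12)p_0/M+\BO(M^{-2})$. For $l=Mm+k-\frac12+\sqrt Mv$ with $|v|\le M^{1/20}$,
\begin{align*}
\log w(l)={}&\mathcal L-\frac{p_1v^2}2+\frac1{\sqrt M}\Bigl(\frac{p_2v^3}6-\frac{kv}m\Bigr)\\
&+\frac1M\Bigl(\frac{p_1}{24}-\frac{k^2}{2m}+\frac{kv^2}{2m^2}-\frac{p_3v^4}{12}\Bigr)+\BO\Bigl(\frac{1+|v|^5}{M^{3/2}}\Bigr).
\end{align*}
The term of order $\sqrt M$ vanishes by \eqref{eq:m}. The remaining values of $l$ are negligible because $w$ is log-concave. Expand the exponential. By Poisson summation, the resulting sums of polynomials times a Gaussian agree with the corresponding integrals to all orders. The variables $\sqrt{p_1}v_i$ then have the eigenvalue law of a $k\times k$ GUE matrix, whose power sums $\pi_j$ satisfy
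\[
\E\pi_2=k^2,\quad \E\pi_4=2k^3+k,\quad \E\pi_1^2=k,\quad \E\pi_1\pi_3=3k^2,\quad \E\pi_3^2=12k^3+3k .
\]
The term of order $M^{-1/2}$ is odd and integrates to zero. The coefficient of $M^{-1}$ in $\log\E e^{k\MI}$ is therefore
\[
\Bigl(\frac{k^3}6-\frac k{12}\Bigr)p_0+\frac{kp_1}{24}-\frac{k^3}{2m}+\frac{k^3}{m^2p_1}-\frac{(2k^3+k)p_3}{12p_1^2}-\frac{k^3p_2}{2mp_1^2}+\frac{(4k^3+k)p_2^2}{24p_1^3}=kc_1+\frac{k^3c_3}6 .
\]
So $\log\E e^{k\MI}=\mathcal L+(kc_1+k^3c_3/6)/M+o(M^{-1})$. Theorem~\ref{th:known} and \eqref{eq:mgf} force $\mathcal L=kM\overline C-\frac{k^2}2\log\Xi$. Comparing with \eqref{eq:mgf} for $k=1,2,3$ gives a nonsingular linear system for the three cumulants, whose solution is the claim.\hfill$\square$

\section{Proof of Theorem~\ref{th:code}}\label{app:code}
\textbf{Proof idea:} Six asymptotically Gaussian statistics determine the constant term (Step 1). For typical codewords they give error probabilities to accuracy $o(M^{-1})$ (Step 2). We apply this expansion to a weighted random code (Step 3), and to an arbitrary code after dealing with its atypical codewords (Step 4).

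To obtain uniformity, we let $\eps$ depend on $M$ and converge in $(0,1)$. In terms of order one, $z$ may be replaced by its limit. Formula \eqref{eq:pe} follows by inverting \eqref{eq:code}, using this uniformity and the monotonicity of $G^*$. Put
\begin{equation}\label{eq:q}
s=\sqrt{MnV_+},\quad q=Mn\overline C+zs+\rho c_1+\frac{\Upsilon(z^2-1)}{6V_+},\quad \lambda=zk_2\sqrt{\frac\rho{2V_+}},\quad \beta=\frac\lambda{m_2^2}.
\end{equation}
Then $\beta^2m_2^2/2=\alpha_2z^2$.

\subsection{Step 1: The Gaussian Limit}
Let $\HX=\BH^H\BQ\BR$. Under $\Prob_g$ and given $\BH$, its columns are independent with covariance $\BB$. Given $(\BH,\BR)$, the input is Gaussian with mean $\HX$ and independent columns of covariance $\BI-\BB$. For $\BE=\BC-\BG\BG^H/n$, define
\[
W_1(\BG,\BC)=\sqrt\rho\Tr\BE,\qquad
W_2(\BG,\BC)=\frac\rho{\sqrt2}\Bigl(\Tr\BE^2+\frac2n\Tr\BC\Tr\BE-\frac1n(\Tr\BC)^2\Bigr).
\]
If $\BG$ has $n$ independent $\mathcal{CN}(0,\BC)$ columns, these are multiples of the Wick products of $\Tr\BG\BG^H$ and $\Tr(\BG\BG^H)^2$. They lie in the Wiener chaoses of orders $2$ and $4$. Their variances are $\Tr\BC^2/M$ and $(\Tr\BC^2/M)^2+\Tr\BC^4/(M^2n)$. Our statistics are
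\[
t_i=W_i(\BX,\BI),\quad \zeta_i=W_i(\HX,\BB)\quad(i=1,2),\qquad \zeta_0=\sqrt\rho(\MI-\E\MI),\qquad y=\frac{\imath-n\MI}{\sqrt{Mn}} .
\]
They are regular under $\Prob_g$, and under $\Prob_{\BX}$ if $\|\BS\|$ is bounded. Note that $t_1=a/\sqrt{Mn}$ and $\imath=n\E\MI+\sqrt{Mn}(\zeta_0+y)$.

In a Gaussian space, the conditional expectation of a Wick product is the Wick product of the conditional expectations \cite[Chapter 4]{janson}. Given $(\BH,\BR)$, the noise has mean $\BQ\BR$ and column covariance $\BI-\BQ$. Hence
\begin{equation}\label{eq:post}
\E_g[(t_1,y,t_2)|\BH,\BR]=(\zeta_1,-\zeta_1,\zeta_2),\qquad \E_{\BX}[\zeta_i|\BH]=W_i(\BB\BX,\BB^2).
\end{equation}
Unitary invariance gives $\E[\BB^2\BA\BB^2]=b_1\BA+b_2(\Tr\BA)\BI$, where $Mb_1+M^2b_2=\E\Tr\BB^4$ and $M^2b_1+Mb_2=\E(\Tr\BB^2)^2$. Thus $b_1=\E(\Tr\BB^2/M)^2+\BO(M^{-2})$ and $b_2=\BO(M^{-1})$. For every input it follows that
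\begin{equation}\label{eq:cm}
\begin{gathered}
\E_{\BX}\zeta_0=0,\qquad \E_{\BX}y=-(m+o(1))t_1,\qquad \E_{\BX}\zeta_1=(m_2+o(1))t_1,\\
\E_{\BX}\zeta_2=(m_2^2+o(1))t_2+\BO\bigl(M^{-2}\Tr\BA^2+M^{-1}(\Tr\BA)^2\bigr).
\end{gathered}
\end{equation}
Under $\Prob_g$ and given $\BH$, the variable $y$ lies in the second chaos and has variance $2\Tr\BB/M$. Different chaoses are orthogonal. By Lemma~\ref{le:gauss}(b), the six statistics converge under $\Prob_g$ to a centered Gaussian law $\Prob_\infty$ with three independent blocks:
\[
\Var\zeta_0=V_0,\qquad
\Cov(t_1,\zeta_1,y)=\begin{pmatrix}1&m_2&-m\\m_2&m_2&-m_2\\-m&-m_2&2m\end{pmatrix},\qquad
\Cov(t_2,\zeta_2)=\begin{pmatrix}1&m_2^2\\m_2^2&m_2^2\end{pmatrix}.
\]

Under $\Prob_\infty$ and given $(\zeta_0,\zeta_1,\zeta_2)$, the pair $(t_1,y)$ has mean $(\zeta_1,-\zeta_1)$ and covariance
\[
\Sigma=\begin{pmatrix}1-m_2&m_2-m\\m_2-m&2m-m_2\end{pmatrix},\qquad \det\Sigma=U .
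\]
Let $\phi_\Sigma$ be the $\mathcal N(0,\Sigma)$ density. Given $t_1=0$, the sum $\zeta_0+y$ has variance $V_+$. Let $\E_z$ denote expectation under $\Prob_\infty$ given $t_1=0$ and $\zeta_0+y=z\sqrt{V_+}$. By Bayes' rule,
\begin{equation}\label{eq:theta}
\Theta_0=\log\frac{\sqrt{V_+}\,\phi_\Sigma(-\zeta_1,\,z\sqrt{V_+}-\zeta_0+\zeta_1)}{\phi(0)\phi(z)}
\end{equation}
is the log-density of the conditional law of $(\zeta_0,\zeta_1)$ with respect to its unconditional law. It is a quadratic polynomial, it is bounded above, and $\E_\infty e^{\Theta_0}=1$. With $u=(V_0,-m_2(1-m))^T/\sqrt{V_+}$, the conditional law has mean $zu$ and covariance $\operatorname{diag}(V_0,m_2-m_2^2)-uu^T$. The formula for the divergence between Gaussian laws gives
\[
\cD:=\E_z\Theta_0=\frac12\Bigl[\frac{V_0+m_2(1-m)^2}{V_+}(z^2-1)-m_2+\log\frac{V_+}U\Bigr].
\]
Substituting this value shows that \eqref{eq:code} is equivalent to
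\begin{equation}\label{eq:goal}
\log G^*(\eps)=t+\log\frac s{\phi(z)}+o(1),\qquad t:=q-\gE-\cD+\alpha_2z^2 .
\end{equation}

\subsection{Step 2: Typical Codewords}
Let $\nu_k=M^{-1}\Tr\BS^k$. Under $\Prob_g$ it converges in every $L^p$ to the Marchenko--Pastur moment $\bar\nu_k$. That law has mean $1$, variance $\rho^{-1}$ and third central moment $\rho^{-2}$.

\begin{lemma}\label{le:poly}
Let $f_M(\BX)$ be a polynomial of degree at most $8$ in the real coordinates of $\BX$, invariant under left and right unitary multiplication. Suppose that $|f_M|\le C$ on $\{\|\BS\|\le1\}$. Then $f_M$ is a polynomial in $\nu_1,\dots,\nu_4$ with bounded coefficients. In particular, $f_M(\BX)-\E_gf_M\to0$ whenever $\nu_k(\BX)\to\bar\nu_k$ for $k\le4$.
\end{lemma}
\begin{proof}
The function $f_M$ is a symmetric polynomial of degree at most $4$ in the squared singular values, and hence a polynomial in $\nu_1,\dots,\nu_4$. Suppose that its coefficients are unbounded. Normalize them and take a nonzero subsequential limit $f$. Let $\BS$ have eigenvalues $x_1,\dots,x_4\in[0,1]$, each repeated $\lfloor\min(M,n)/4\rfloor$ times, and otherwise zero. Then $f$ vanishes at $\nu_k=\frac14\min(1,\rho)\sum_jx_j^k$. These points fill a set with nonempty interior, a contradiction.
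\end{proof}

The lemma applies to $\mu_k(\BX)=M^{-1}\E_{\BX}\Tr(\BR\BR^H/n)^k$ for $k\le4$. This function is a multiple of $\nu_k$ plus a polynomial in $\nu_1,\dots,\nu_{k-1}$. Every Wick pairing contributes a nonnegative coefficient. The pairing internal to each $\BH^H\BH$ in $\Tr(\BH^H\BH\BS)^k$ shows that the coefficient of $\nu_k$ is at least $(\eta/\sigma^2)^k$. For constants $K>(1+\rho^{-1/2})^2$ and $T>0$, define
\[
\cT=\bigl\{\BX\in\cS:\ \|\BS\|\le K,\ \ |\mu_k(\BX)-\E_g\mu_k|\le M^{-1/4}\ (k\le4),\ \ a+|t_2|\le T\bigr\}.
\]
By induction on $k\le4$, we have $\nu_k\to\bar\nu_k$ uniformly on $\cT$.

For $\BX\in\cS$ we have $\Tr\BA_0^2=M^2/n+\sqrt2t_2/\rho+\BO(a/M)$. Equations \eqref{eq:mean} and \eqref{eq:var}, Theorem~\ref{th:known} and Proposition~\ref{pr:mi} therefore give, uniformly on $\cS$,
\begin{equation}\label{eq:mv}
\begin{aligned}
\E_{\BX}\imath&=Mn\overline C+\rho c_1-(m+o(1))a+o(1),\\
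\Var_{\BX}\imath&=s^2+\sqrt2n(k_2+o(1))t_2+\BO(a)+o(M).
\end{aligned}
\end{equation}
Equation \eqref{eq:var} also gives $cM^2\le\Var_{\BX}\imath\le CM^2(1+\|\BS\|)$.

\begin{lemma}\label{le:key}
Let $\Theta$ be a fixed smooth function of $(\zeta_0,\zeta_1,\zeta_2,y)$ whose derivatives of all orders have polynomial growth. Let $\xi$ be as in Lemma~\ref{le:gauss}(d). Uniformly in $\BX\in\cT$,
\[
\Prob_{\BX}(\imath\le q+\Theta+\xi)=\eps+\frac{\phi(z)}s\bigl(ma-\lambda t_2+\E_z[\Theta|t_2]+\E\xi+o(1)\bigr).
\]
\end{lemma}
\begin{proof}
It suffices to consider sequences along which $a$ and $t_2$ converge. By Lemma~\ref{le:poly}, the covariance of $(\zeta_0,\zeta_1,\zeta_2,y)$ under $\Prob_{\BX}$ is within $o(1)$ of its average over Gaussian inputs. By \eqref{eq:cm} and the law of total covariance, this average tends to the $\Prob_\infty$-covariance given $(t_1,t_2)$. The means are given by \eqref{eq:cm}. So the vector converges to its $\Prob_\infty$-law given $t_1=0$ and $t_2$, and $\Theta$ is tame.

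Next we show that $\cum_3\imath=Mn(\Upsilon+o(1))$. Lemma~\ref{le:gauss}(a) bounds $M^{-2}\cum_3\imath$ on $\{\|\BS\|\le1\}$. By Lemma~\ref{le:poly} we may thus rescale $\BX$ to lie in $\cS_=$, and use \eqref{eq:cum} with $b\to1$ and $\Tr\BA^3/M\to-\rho^{-2}$. After division by $Mn$, its first term tends to $\rho^2c_3$. The sum of its second, fourth and fifth terms tends to
\[
2k_3+6(m_2-m_3-m^2+mm_2)+4m_3-6m_2=4m^3-6m^2 .
\]
Its third term becomes
\[
6\rho(1-m)\Cov(\MI,\Tr\BB)+o(1)=-3\rho(1-m)\,\partial\Var\MI+o(1).
\]
By \eqref{eq:poin}, $\partial^2\Var\MI$ is locally bounded. Hence $\partial\Var\MI\to-\partial\log\Xi$, which gives the middle term of $\Upsilon$.

Now \eqref{eq:q}, \eqref{eq:mv} and Lemma~\ref{le:gauss}(a) give $\Prob_{\BX}(\imath\le q)=\eps+\phi(z)(ma-\lambda t_2+o(1))/s$. Lemma~\ref{le:gauss}(d) completes the proof.
\end{proof}

Let $\Omega$ be the event that $\|\BZ\|$, $\|\BY\|$ and $\|\TR\|/\sqrt n$ are all at most $K'$. We have $\|\TR\|\le\|\BX\|+\|\BW\|$. For $K'$ large in terms of $K$, the event $\Omega$ therefore has probability at least $1-e^{-cM}$ under $\Prob_g$, and under $\Prob_{\BX}$ whenever $\|\BS\|\le K$.

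\subsection{Step 3: Achievability}
Let $\upsilon$ be the uniform law on $\cS_=$. It is the law of $\BX/\sqrt{\nu_1}$ for Gaussian $\BX$. We have $\nu_k-\E_g\nu_k=\OL(M^{-1})$ and
\[
\nu_1^2\,t_2(\BX/\sqrt{\nu_1})=t_2(\BX)-(M+n)(\nu_1-1)^2/\sqrt2 .
\]
So under $\upsilon$, the statistic $t_2$ is asymptotically standard normal, and the first two conditions defining $\cT$ hold with probability tending to one.

Fix a polynomial $w\ge0$ with $\int w\phi=1$. Draw $G$ codewords independently from the law proportional to $w(t_2)1_{\cT}\,\upsilon$. Its normalizing constant tends to $w_T=\int_{-T}^Tw\phi$. Given the transmitted codeword and $(\BH,\BR)$, let $\pi$ be the probability that another codeword has MID at least $\imath$. Since $(1-\pi)^G\ge e^{-G\pi}(1-G\pi^2)$, maximum likelihood decoding has average error probability at most
\begin{equation}\label{eq:rc}
\E[1-(1-\pi)^{G}]\le\E[1-e^{-G\pi}]+1/G .
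\end{equation}

\subsubsection{The posterior statistics}
To bound $\pi$, let $\BX'$ be drawn from the Gaussian posterior given $(\BH,\BR)$, and write $(t_1',y',t_2')$ for its statistics. With independent standard Gaussian matrices $\BG_1,\BG_2$, we can take
\[
\BX'=\HX+(\BI-\BB)\BG_1-\BH^H\BQ\BG_2 .
\]
Under $\Prob_{\BX}$ with $\BX\in\cT$, these statistics are regular. By Lemma~\ref{le:gauss}(c), their covariance given $(\BH,\BR)$ is within $\OL(M^{-1})$ of its mean. By Lemma~\ref{le:poly} and \eqref{eq:post}, this mean tends to $\operatorname{diag}(\Sigma,1-m_2^2)$. So there is an event $\mathcal G\subset\Omega$, of probability $1-\BO(M^{-2})$ uniformly in $\BX\in\cT$, on which the conditional covariance converges uniformly and $\Tr\BB_0^2\ge Mk_2/2$.

Fix outputs in $\mathcal G$, and now represent the posterior as $\BX'=\HX+(\BI-\BB)^{1/2}\BG$. By Lemma~\ref{le:gauss}(b), the vector $(t_1'-\zeta_1,\,y'+\zeta_1,\,t_2'-\zeta_2)$ converges with all moments to $\mathcal N(0,\operatorname{diag}(\Sigma,1-m_2^2))$.

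\subsubsection{A local limit}
For $u\in\mathbb R^2$, the quadratic part of $u_1t_1'+u_2y'$ is
\[
-(Mn)^{-1/2}\Tr\bigl(\BG^H(u_1(\BI-\BB)+u_2\BB)\BG\bigr).
\]
The eigenvalues $l_i$ of $u_1(\BI-\BB)+u_2\BB$ satisfy $l_i^2\le|u|^2$ and, on $\mathcal G$, $\sum_il_i^2\ge cM|u|^2$. For $g\sim\mathcal{CN}(0,1)$, real $l$ and any real affine $f$, we have $|\E e^{\jmath(l|g|^2+f(g))}|\le(1+l^2)^{-1/2}$. By Mehler's formula and the concavity of the logarithm, pointwise and for large $M$,
\[
\bigl|P_{\log2}\,e^{\jmath(u_1t_1'+u_2y')}\bigr|\le\prod_i\Bigl(1+\frac{9l_i^2}{16Mn}\Bigr)^{-n/2}\le\Bigl(1+\frac{9|u|^2}{16Mn}\Bigr)^{-cMn}\le\frac C{(1+|u|)^4}.
\]
A polynomial $J$ of degree $d$ in $\BG$ equals $P_{\log2}\widetilde J$ for some $\widetilde J$ with $\|\widetilde J\|_{L^2}\le2^d\|J\|_{L^2}$. Since $P_{\log2}$ is self-adjoint,
\[
\bigl|\E[(t_2'-\zeta_2)^je^{\jmath(u_1t_1'+u_2y')}]\bigr|\le C_j(1+|u|)^{-4}.
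\]
Put $\widehat w(\zeta_2)=\E_\infty[w(t_2)|\zeta_2]$. This is a strictly positive polynomial of the same degree as $w$, so $|w^{(j)}|\le C\widehat w$ for all $j$. Expand $w(t_2')$ about $\zeta_2$, and apply Fourier inversion and dominated convergence to each term. The law of $(t_1',y')$ weighted by $w(t_2')$ then has a continuous density $f$, with
\[
f(x_1,x_2)=\widehat w(\zeta_2)\bigl(\phi_\Sigma(x_1-\zeta_1,x_2+\zeta_1)+o(1)\bigr).
\]
The error is uniform in $(x_1,x_2)$. It is also uniform on $\mathcal G$, because the argument applies to every sequence of outputs in $\mathcal G$.

\subsubsection{The error probability}
The posterior has density $e^{n\MI+\sqrt{Mn}\,y'}$ with respect to the Gaussian input law. That law conditioned on $t_1=0$ is $\upsilon$, and the density $g_M$ of $t_1$ under it satisfies $g_M(0)\to\phi(0)$. Hence, under the measure $w(t_2)\upsilon$, the variable $y'$ has density $e^{-n\MI-\sqrt{Mn}\,x}f(0,x)/g_M(0)$. Fix $\delta>0$ and integrate over $x\ge y$. On $\mathcal G$ and for large $M$, this gives
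\[
\pi\le\frac{e^{\Theta-\imath}}{\sqrt{Mn}},\qquad
\Theta=\log\frac{\widehat w(\zeta_2)}{w_T}+\log\Bigl(\frac{\phi_\Sigma(-\zeta_1,y+\zeta_1)}{\phi(0)}+\delta\Bigr).
\]
For a constant $x_0$, take $G=\lfloor\sqrt{Mn}\,e^{q+x_0}\rfloor$. Then \eqref{eq:rc} is at most $\Prob(\imath\le q+x_0+\Theta+\xi_1)+\BO(M^{-2})$. By Lemma~\ref{le:key}, this is below $\eps$ for large $M$ provided that
\[
x_0+\gE+\frac1{w_T}\E_z\bigl[w(t_2)(\Theta-\lambda t_2)1\{|t_2|\le T\}\bigr]<0 .
\]
As $T\to\infty$ and $\delta\to0$, equation \eqref{eq:theta} shows that the left side tends to
\[
x_0+\gE+\cD+\log\frac{\phi(z)}{\sqrt{V_+}}+\E_\infty[\widehat w\log\widehat w]-\lambda\E_\infty[t_2w(t_2)] .
\]
Finally, take $w(x)$ proportional to $(1+\beta x/(2k))^{2k}$ and let $k\to\infty$. Then $w\to e^{\beta t_2-\beta^2/2}$ and $\widehat w\to e^{\beta\zeta_2-\beta^2m_2^2/2}$ in $L^2(\Prob_\infty)$. The last two terms together tend to $\beta^2m_2^2/2-\lambda\beta=-\alpha_2z^2$. This proves the lower bound in \eqref{eq:goal}.

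\subsection{Step 4: Converse}
Consider any code, and put $\imath_j=\imath(\BX_j;\BH,\BR)$. Since maximum likelihood decoding is optimal,
\begin{equation}\label{eq:ml}
G(1-\mathrm P_{\mathrm e})\le\E_g\max_je^{\imath_j}.
\end{equation}
We split the code into five classes and bound the maximum by the sum of the five class maxima. Fix $\delta\in(0,1)$. Four classes lie outside $\cT$. For each of them we use
\[
\max_je^{\imath_j}\le e^\theta+\sum_je^{\imath_j}1\{\imath_j>\theta\},
\]
where the function $\theta$ of $(\BZ,\BY,\BR)$ is chosen so that, for large $M$ and all $\BX$ in the class,
\begin{equation}\label{eq:aty}
\E_ge^\theta\le\delta e^t,\qquad \Prob_{\BX}(\imath\le\theta)\ge\eps+\phi(z)/s .
\end{equation}

We need one exponential bound. Under $\Prob_g$, use the Gaussian coordinates of $(\BZ,\BY,\TR)$. We have
\[
\Tr(\BB-\HX\HX^H/n)^i=\Tr\bigl[(\BI-\BQ)(\BI-\TR\TR^H/n)\bigr]^i,\qquad
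\Tr(\BR\BR^H)^k=\Tr\bigl[(\BI+\BH\BH^H)\TR\TR^H\bigr]^k .
\]
So $J=\zeta_2$ and $J=\Tr(\BR\BR^H/n)^k$ are regular in these coordinates, and are $C$-Lipschitz on the convex set $\Omega$. Extend $J$ from $\Omega$ to a $C$-Lipschitz function. The two functions have bounded variances and agree with probability above $1/2$, so their means differ by $\BO(1)$. By \eqref{eq:poin},
\begin{equation}\label{eq:sub}
\E_g\bigl[e^{u(J-\E_gJ)}1_\Omega\bigr]\le Ce^{Cu^2}\qquad(u\in\mathbb R).
\end{equation}

\subsubsection{Codewords with $\|\BS\|>K$}
Take $\theta=t+\frac14\|\TR\|^2-C_1n$. Gaussian concentration gives $\E_ge^{\|\TR\|^2/4}\le e^{Cn}$, so the first part of \eqref{eq:aty} holds for a large $C_1$. Let $u,v$ be leading unit singular vectors of $\BX$. Then
\[
\|\TR\|\ge\sqrt{n\|\BS\|\,u^H\BB u}-\|\BW v\| .
\]
By \eqref{eq:word}, $u^H\BB u\to m$ in probability. Also $\|\BW v\|^2\le2N$ with probability $1-o(1)$. For large $K$, we thus have $\theta-t\ge mn\|\BS\|/16$ with probability $1-o(1)$. On the other hand, $\E_{\BX}\imath\le t+CM$ and $\Var_{\BX}\imath\le CM^2\|\BS\|$. Chebyshev's inequality gives $\Prob_{\BX}(\imath>\theta)\le C/K+o(1)$. We fix $K$ large enough for \eqref{eq:aty}, and then fix $K'$.

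\subsubsection{Codewords with $\|\BS\|\le K$ that violate the condition on $\mu_k$}
Let $\mathcal E$ be the part of $\Omega$ on which $|\Tr(\BR\BR^H/n)^k-M\E_g\mu_k|>M^{3/4}/2$ for some $k\le4$. By \eqref{eq:sub}, $\Prob_g(\mathcal E)\le Ce^{-cM^{3/2}}$. By Chebyshev's inequality, $\Prob_{\BX}(\mathcal E)\to1$ and $\Prob_{\BX}(\imath>t+M^{5/4})\to0$. So \eqref{eq:aty} holds with $\theta=t+M^{5/4}$ on $\mathcal E$ and $\theta=-\infty$ elsewhere.

\subsubsection{The remaining codewords with $a+|t_2|>T$}
These form two classes, according to the sign $\pm$ of $t_2$. Take $\theta=t\pm\Lambda\zeta_2-T_0$ on $\Omega$ and $\theta=-\infty$ elsewhere. The function $(\imath\mp\Lambda\zeta_2)/M$ is regular. By \eqref{eq:mv}, the standard deviation $s'\asymp M$ of $\imath\mp\Lambda\zeta_2$ satisfies
\[
|z|\,|s'-s|\le C_0(|t_2|+a/M)+C,
\]
where $C_0$ does not depend on $\Lambda$. By \eqref{eq:cm}, \eqref{eq:mv} and Lemma~\ref{le:gauss}(a), we have $\Prob_{\BX}(\imath\le\theta)\ge\Phi(z+x/s')-C/M$ for large $M$, where
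\[
x=\tfrac12ma+\bigl(\tfrac12\Lambda m_2^2-C_0\bigr)|t_2|-C .
\]
Here $C$ may depend on $K,\Lambda,T_0$, but not on $T$. Choose $\Lambda=2(C_0+1)/m_2^2$. By \eqref{eq:sub}, we can then choose $T_0$ so that the first part of \eqref{eq:aty} holds. Since $x\ge mT/2-C$, a large $T$ gives the second part.

\subsubsection{Codewords in $\cT$}
We apply Lemma~\ref{le:max} to a small independent part of the output. Let $\tau=M^{-3/4}$ and $\bar\tau=\sqrt{1-\tau^2}$. Under $\Prob_g$, write $\TR=\bar\tau\TR_0+\tau\BG$ with independent standard Gaussian matrices $\TR_0,\BG$. Put
\[
\Delta=n\log\det(\BI+\tau^2\BH\BH^H)-\tau^2\|\BH^H\BG\|_F^2,\qquad \Prob'=e^\Delta\Prob_g,\qquad L_j=\imath_j-\Delta .
\]
The law of $(\BZ,\BY,\TR_0)$ is the same under $\Prob'$ and $\Prob_g$. Given this triple, $\BG$ is Gaussian under $\Prob'$, with column covariance $(\BI+\tau^2\BH\BH^H)^{-1}$. Moreover, $L_j$ is affine in $\BG$, with linear part
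\[
2\tau\operatorname{Re}\Tr(\BG^H\BV_j),\qquad \BV_j=\BQ^{-1/2}\BH\BX_j-\bar\tau\BH\BH^H\TR_0 .
\]
So the $L_j$ are conditionally jointly Gaussian, with variances $\varsigma_j^2\ge2\tau^2\|\BV_j\|_F^2/(1+\tau^2\|\BH\|^2)$.

Let $\Theta=\Theta_0+\beta\zeta_2-\alpha_2z^2$, so that $\E_\infty e^\Theta=1$. A superscript $\circ$ will mean that $\TR$ is replaced by $\TR_0$. Take $\theta=t+\Theta^\circ1_{\Omega^\circ}$. Since $\Theta_0$ is bounded above, \eqref{eq:sub} gives uniform integrability, and hence $\E_ge^{\theta-t}\to1$. Apply Lemma~\ref{le:max} conditionally, with $d=M^{1/5}$. Writing $\Prob_j=e^{L_j}\Prob'=e^{\imath_j}\Prob_g$, we obtain
\begin{equation}\label{eq:typ}
\E_g\max_{j:\BX_j\in\cT}e^{\imath_j}\le(1+o(1))e^t+\sum_{j:\BX_j\in\cT}\bigl(\E_jh(\imath_j-\Delta-\theta)+\Prob_j(\varsigma_j<M^{1/5})+M^{-2}\bigr).
\end{equation}

Under $\Prob_j$, the output has law $\Prob_{\BX_j}$, and
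\[
\TR_0=\bar\tau\TR+\tau\BG',\qquad \BG=\tau\TR-\bar\tau\BG'
\]
for an independent standard Gaussian matrix $\BG'$. In particular, $\Omega^\circ$ fails with exponentially small probability, $K'$ being large. The following three estimates are uniform on $\cT$.
\begin{itemize}
\item Given $(\BH,\BG')$, the matrix $\BV_j$ is a constant minus $\bar\tau^2\BH\BH^H\BQ^{1/2}\BW$. So $\|\BV_j\|_F$ is $\|\BH\|$-Lipschitz in $\BW$, with conditional second moment at least $\bar\tau^4n\Tr\BB^2$. By \eqref{eq:poin}, $\varsigma_j\ge cM^{1/4}$ with probability $1-\BO(M^{-2})$.
\item We have $\|\BH^H\BG\|_F^2=n\Tr\BH\BH^H+\OL(M)$ and $n\log\det(\BI+\tau^2\BH\BH^H)=n\tau^2\Tr\BH\BH^H+\OL(M^{-1})$. Hence $\Delta=\OL(M^{-1/2})$.
\item Given $(\BH,\TR)$, the variable $\zeta_i^\circ$ has mean $\bar\tau^{2i}\zeta_i$ by Mehler's formula. Its gradient in $\BG'$ is $\OL(\tau)$. Hence $\zeta_i^\circ-\zeta_i=\OL(\tau)$ and $\Theta^\circ-\Theta=\OL(\tau)$.
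\end{itemize}
Each summand in \eqref{eq:typ} is therefore at most
\[
1-\Prob_{\BX_j}(\imath\le t+\Theta+\xi_1+\xi_2-\delta)+\BO(M^{-2}).
\]
We have $\E_z[\Theta|t_2]=\cD+\lambda t_2-\alpha_2z^2$, so the terms in $t_2$ cancel in Lemma~\ref{le:key}. By the definition of $t$, and since $a\ge0$, the summand is at most $1-\eps-(1-2\delta)\phi(z)/s$ for large $M$.

Adding the five classes in \eqref{eq:ml}, we find that for large $M$ every code satisfies
\[
1-\mathrm P_{\mathrm e}\le(1+5\delta)\frac{e^t}G+1-\eps-(1-2\delta)\frac{\phi(z)}s .
\]
If $\mathrm P_{\mathrm e}\le\eps$ and $\delta<1/2$, then $G\le\frac{1+5\delta}{1-2\delta}\,e^ts/\phi(z)$. Letting $\delta\to0$ proves the upper bound in \eqref{eq:goal}.\hfill$\square$

\end{document}
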